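\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\cC}{\mathcal C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hd}{\widehat d}
\newcommand{\hB}{\widehat B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Asymptotically flat manifolds without the conical hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classification of simply-connected asymptotically flat ends, due to Petrunin--Tuschmann and Li--Sun, needs information along only one sequence of scales. Some such information is necessary: every $\R^m$ with $m\geq3$ carries a non-conical asymptotically flat metric, and for $m\geq4$ the half plane can be one of its blow-downs. We also answer a question of Petrunin and Tuschmann for manifolds with finite first Betti number.
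\end{abstract}
\maketitle

\section{Introduction}

Let $(M^m,g,p)$ be a complete connected non-compact Riemannian manifold with $m\geq3$, and let $r=d(p,\cdot)$. We use the following terms.
\begin{itemize}
\item $M$ is \emph{asymptotically flat} ($\AF$) if $|Rm|=o(r^{-2})$.
\item A \emph{blow-down} of $M$ is a pointed Gromov-Hausdorff limit of $(M,\lambda_i^{-2}g,p)$ along some sequence $\lambda_i\to\infty$.
\item $M$, or an end of $M$, is \emph{conical} if its rescalings converge as $\lambda\to\infty$ to a single metric cone, the \emph{asymptotic cone}. Cones are always pointed at the vertex.
\end{itemize}
No curvature equation is assumed. Our starting point is the following classification.

\begin{theorem}[Petrunin--Tuschmann \cite{PT}, Li--Sun \cite{LS}]\label{t:known}
Let $M$ be conical and $\AF$. Then $r$ has no critical points outside a compact set. The asymptotic cone of a simply-connected end is $\R^m$, or else $m=4$ and it is $\R^3$.
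\end{theorem}

Petrunin and Tuschmann proved this up to one further possibility in dimension 4, the half plane $\HH=[0,\infty)\times\R$. Excluding it is the main theorem of \cite{LS}.

The conical hypothesis holds automatically when the curvature decays slightly faster \cite{Kasue}. Li and Zhang \cite{LZ} recently proved it for Ricci-flat 4-manifolds with quadratic curvature decay. It fails for products of tori with the $\AF$ surfaces of Abresch \cite{Abresch}, but these are not simply-connected at infinity. Petrunin and Tuschmann observed that all non-conical examples known to them look two dimensional on large scales. They asked whether a blow-down of dimension at least three, connected away from the base point, must be a metric cone \cite[Question 1]{PT}. Lott \cite{Lott} obtained conical structure under non-collapsing and pinched Euclidean volume growth.

One would like to delete the word ``conical'' from Theorem \ref{t:known}. Our main result replaces it by a condition on a single sequence of scales.

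\begin{theorem}\label{t:main}
Let $M^m$ be $\AF$, with one end, and simply-connected at infinity. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is conical, and its asymptotic cone is $\R^m$ or, if $m=4$, possibly $\R^3$.
\item[(b)] Some blow-down of $M$ has Hausdorff dimension at least three.
\item[(c)] For some sequence $\lambda_i\to\infty$, the blow-down exists and is a metric cone, and the annuli $\{\lambda_i/2<r<2\lambda_i\}$ are connected and simply-connected.
\end{enumerate}
\end{theorem}

In particular, not even one sequence of simply-connected annuli in such a 4-manifold can collapse to the half plane. The proof takes place outside a compact set, so it applies equally to an isolated end of any $\AF$ manifold. It uses Theorem \ref{t:known} for the case in which the geometry stays close to one cone forever. The implication (b)$\Rightarrow$(a) comes from a result that allows non-trivial fundamental groups.

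\begin{theorem}\label{t:cone}
Let $M$ be $\AF$ with $b_1(M;\R)<\infty$, and let $(Y,o)$ be a blow-down. If a component of $Y\setminus\{o\}$ has dimension at least three, then its closure is the asymptotic cone of a conical end of $M$. It is isometric to $\R^l/G$ for a closed subgroup $G\subset O(l)$.
\end{theorem}

This answers Question 1 of \cite{PT} when $b_1(M)$ is finite, for instance when $M$ has finite topological type. We do not settle the case $b_1(M)=\infty$. Finally, the conical hypothesis cannot simply be deleted, in any dimension.

\begin{theorem}\label{t:example}
For every $m\geq3$ the standard $\R^m$ admits a complete $\AF$ metric whose blow-downs include a ray and the plane $\R^2$. For $m\geq4$ one can arrange that they also include $\HH$.
\end{theorem}

So an $\AF$ end that is simply-connected at infinity either has one of the cones in (a), or is non-conical with all blow-downs of dimension at most two. Both cases occur on $\R^m$. The case $m=4$ shows that the condition on the annuli in (c) cannot be omitted.

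Here is the idea of the proofs. A Gaussian sum over short geodesic loops gives a measure which essentially counts balls of radius $\delta r$. We let $\delta$ decrease like a small power of $r$. A Bishop--Gromov type inequality then shows that this count, multiplied by $\delta^{5/2}$, decreases outwards except where $M$ looks like some $\R^l/G$. A three dimensional region has count at least $c\delta^{-3}$, so it must be preceded by such cones. Their rigidity gives Theorem \ref{t:cone}. For (c) we show that the geometry can leave the half plane only by closing up to a half cylinder. The cross-section then has a Heisenberg fundamental group, and it shrinks forever. The examples rest on the fact that a Dehn filling along a very long curve costs almost no curvature.

Sliding short loops along a ray is a technique used in \cite{Minerbe,ChenLi}, and stopping at the first bad scale is also a key device in \cite{LZ}. The observation that the two isotropy generators in Lemma \ref{l:half} have the same limit is due to Li and Sun.

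\section{Proof of the main result}

Throughout this section $M$ is $\AF$, and we pass to subsequences freely.

\subsection{Limits and necks}
Blow-downs need not exist a priori, so we use the length metric $\hd$ of $r^{-2}g$ on $M\setminus\{p\}$, with balls $\hB(x,R)$. Far out these satisfy uniform local doubling bounds. If $x_i\to\infty$, then
\[
(M\setminus\{p\},\hd,x_i,r/r(x_i))\longrightarrow(X,\hd,x,u)
\]
along a subsequence. We call $X$ a \emph{limit}. It also carries the metric $d=\lim d/r(x_i)$, which is determined by $\hd$ and $u$. Its completion is $\overline X=X\cup\{o\}$, with $u=d(o,\cdot)$. The components of a punctured blow-down are limits. By a diagonal argument, a limit of limits, with arbitrary new base points, is again a limit.

Choose frames at $x_i$ and put $\Phi_i(y)=\exp_{x_i}(r(x_i)y)$ for $|y|<1/2$. The rescaled pulled-back metrics converge to the Euclidean one, and $\Phi_i$ converges to a \emph{chart} $\Phi$ of $X$. By Fukaya \cite{Fukaya}, $X$ is locally the quotient of the chart by a closed local group of Euclidean motions. This group is the limit of the short geodesic loops, and its Lie algebra $\fn$ is nilpotent. A nilpotent algebra of Euclidean Killing fields is abelian. Hence $X$ is locally an Alexandrov space of non-negative curvature, and $\dim X=m-\dim\fn$. Transition maps are germs of Euclidean motions. So a chart can be developed along any path on which $u$ stays away from zero, and the result is invariant under homotopies of such paths.

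Regard $u$ as a function in a chart. Following a shortest path from $y$ to $o$ gives a point $z\in\R^m$ with $u\leq|\cdot-z|$ near $y$, and with equality on the segment from $y$ towards $z$. Therefore $|\nabla u|=1$ almost everywhere, and
\[
D\equiv I-\Hess(u^2/2)
\]
is a non-negative matrix-valued measure.

For pointed metric spaces write $A\preceq A'$ if some map $A\to A'$ preserves the distance to the base point and does not decrease distances. Among compact spaces this is a closed partial order on isometry classes. If $A$ is separable and $A'$ is compact, it suffices to check it on finite subsets of $A$. Let $X_s$ be the closed $s$-ball about $o$ in $\overline X$, rescaled to radius one. When comparing cones we use their unit balls.

\begin{lemma}\label{l:mono}
If $s'<s$ then $X_s\preceq X_{s'}$. The map moves each point towards $o$ along any shortest path.
\end{lemma}
\begin{proof}
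Let $y(t),y'(t)$, $t\in[0,1]$, be constant speed shortest paths from $o$ to $y,y'$, and let $f(t)=d(y(t),y'(t))$. Where $f(t)<t(u(y)+u(y'))$, a shortest path between the two points avoids $o$, and $(u^2/2)''\leq1$ along it. The first variation formula gives $tf'\leq f$. Elsewhere $f/t$ takes its largest possible value. So $f/t$ is non-increasing.
\end{proof}

Let $\mathscr C$ be the set of cones $\R^l/G$, with $l\leq m$ and $G\subset O(l)$ closed.

\begin{lemma}\label{l:order}
The set $\mathscr C$ is compact. Each $\cC\in\mathscr C$ satisfies $\cC\preceq\cC'$ for all nearby $\cC'\in\mathscr C$. Every non-empty subset of $\mathscr C$ has a maximal element.
\end{lemma}
\begin{proof}
Given a sequence $\R^l/G_i$, we may assume $G_i\to G$ in the Hausdorff sense. Then $\R^l/G_i\to\R^l/G$. By \cite{MZ}, $G_i$ is conjugate into $G$ for large $i$, so $\R^l/G\preceq\R^l/G_i$. A strictly increasing sequence would subconverge to an upper bound, contradicting this inequality.
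\end{proof}

Let $a\geq10$. Given $y\in M$, let $A$ be the component of $\{e^{-a}<r/r(y)<e^a\}$ containing $y$. We call $y$ an \emph{$a$-neck} if $A$ has $\hd$-diameter at most $3a$, and the set $\{p\}\cup(A\cap\{r\leq r(y)\})$, with metric $d/r(y)$, is within pointed Gromov-Hausdorff distance $10e^{-a}$ of the unit ball of a member of $\mathscr C$.

\begin{lemma}\label{l:neck}
Suppose that on $\hB(x,a+5)\subset X$ the function $u$ is locally, in charts, the distance to an affine subspace of codimension $l\geq3$ whose translations lie in $\fn$. Then $x_i$ is an $a$-neck for large $i$.
\end{lemma}
\begin{proof}
Split $\R^m=\R^l\oplus V$ so that $u(y,v)=|y|$. This formula persists under development. The shell $\{e^{-a-1}<|y|<e^{a+1}\}\subset\R^l$ is simply-connected, and its points can be reached by paths of $\hd$-length less than $a+1+\pi$. So the chart extends over the shell. Since $V\subset\fn$, its image is open and closed in $\{e^{-a-1}<u<e^{a+1}\}$.

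If two points have the same image, the transition map between them preserves $u$, so it induces an element of $O(l)$. By uniqueness of development this element preserves the chart on the whole shell. Hence the image is an annulus in some $\R^l/G$. For points with $u\leq1$, paths leaving the annulus change distances by at most $\pi e^{-a-1}$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:merge}
Suppose $b_1(M)<\infty$ and $s$ is large. For every $s'>s$, each component of $\{r>s\}$ contains exactly one component of $\{s<r<s'\}$.
\end{lemma}
\begin{proof}
Take $s$ so large that $\{r<s\}$ carries $H_1(M;\R)$. Suppose $A\neq A'$ lie in the same component of $\{r>s\}$. Map $M$ to $\R/(s'-s)\Z$ by $r$ on $A$ and by the constant $s$ elsewhere. Go from $p$ to $A$ along a shortest path, then to $A'$ within $\{r>s\}$, and return along a shortest path. This loop has degree one. But the map is constant on $\{r<s\}$, a contradiction.
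\end{proof}

\subsection{Counting short loops}
Let $y\in M$ be far out, and rescale so that $r(y)=1$. A geodesic loop $\beta$ at $y$ of length at most $1/10$ determines a Euclidean motion $z\mapsto Az+v$ of $T_yM$, the inverse of its affine holonomy. Here $|v|$ is the length of $\beta$. Put $|\beta|^2=|v|^2+|A-I|^2$.

Let $\epsilon$ bound the rescaled curvature near $y$. The affine holonomy of a short contractible curve is within $C\epsilon$ times the enclosed area of the identity \cite[\S6.2]{BK}. This has two standard consequences.
\begin{enumerate}
\item[(L1)] The motion of the Gromov product of two loops is the product of their motions, up to $C\epsilon$ times the length of the shortest of the three loops.
\item[(L2)] Slide a loop along the geodesic with initial vector $z$, using a parallel frame. Its motion changes from $(A,v)$ to $(A,v+(A-I)z)$, up to $C\epsilon$ times its largest length along the way.
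\end{enumerate}
Let $n(y)$ be the number of these loops, including the constant one, and put
\[
\theta_\delta(y)=\sum_\beta e^{-|\beta|^2/\delta^2}.
\]
Cover a ball in the Euclidean group by smaller balls, and divide the loops in each small ball by one of them. By (L1) we get
\begin{equation}\label{e:doubling}
\#\{|\beta|\leq R\delta\}\leq CR^{m(m+1)/2}\,\#\{|\beta|\leq\delta\}\qquad(R\geq1).
\end{equation}
Thus $\theta_\delta$ is comparable to $\#\{|\beta|\leq\delta\}$. By (L2) it changes by a bounded factor when $y$ moves a bounded $\hd$-distance, or when $\delta$ changes by a bounded factor. Counting preimages under the exponential map shows that
\begin{equation}\label{e:volume}
C^{-1}\leq n(y)\,r(y)^{-m}\vol\hB(y,1)\leq C.
\end{equation}

For a Killing field $\xi(y)=By+b$ in a chart, put $Q_y(\xi)=|\xi(y)|^2/u(y)^2+|B|^2$.

\begin{lemma}\label{l:haar}
Let $x_i\to\infty$ and $\delta_i\to0$. Along a subsequence there is a closed additive subgroup $L\subset\fn$, with a Haar measure $d\xi$, such that
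\[
\frac{\theta_{t\delta_i}(\Phi_i(y))}{\theta_{\delta_i}(x_i)}\longrightarrow\int_Le^{-Q_y(\xi)/t^2}\,d\xi .
\]
The convergence is uniform for $|y|\leq1/10$ and $t$ in compact subsets of $(0,\infty)$, and it also holds for the $t$-derivatives.
\end{lemma}
\begin{proof}
Place mass $1/\theta_{\delta_i}(x_i)$ at $(A-I,v)/\delta_i$ for each loop at $x_i$. By \eqref{e:doubling} these measures subconverge to a measure on the space of Killing fields. Its support $L$ contains $0$, and the Gaussian tails are uniformly small.

Suppose loops $\beta_i$ give points converging to $\xi\in L$. Multiplication by $\beta_i$ and (L1) show that the limit measure is invariant under translation by $\xi$. So $L$ is a group and the measure is a Haar measure. The powers $\beta_i^{[t/\delta_i]}$ converge to $\exp(t\xi)$ for small $t$, so $\xi\in\fn$. The formula now follows from (L2).
\end{proof}

Let $\mathbb E$ denote expectation for the probability measure proportional to $e^{-Q_y/t^2}d\xi$. Let $T=2\mathbb E[\xi\otimes\xi]$, viewed as an operator on Killing fields using the inner product $Q_y/t^2$. Let $L^0$ be the identity component of $L$. Then
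\begin{equation}\label{e:T}
0\leq T\leq I,\qquad\ker(I-T)=L^0,\qquad\dim L^0\leq\tr T\leq\dim\fn .
\end{equation}
Indeed, $L$ is the orthogonal sum of $L^0$ and a discrete group. On $L^0$ we have $T=I$, and $T=0$ orthogonally to $L$. On the span of the discrete group, differentiating the Poisson summation formula gives $T=I-2\pi^2\mathbb E^*[\eta\otimes\eta]<I$, where $\mathbb E^*$ uses the weights $e^{-\pi^2|\eta|^2}$ on the dual lattice (compare \cite{Ban}).

The translations are $Q_y$-orthogonal to the fields vanishing at $y$. So the compression of $T$ to the translations is
\[
S=2(tu)^{-2}\,\mathbb E[\xi(y)\otimes\xi(y)].
\]
Hence $S\leq I$, and $\ker(I-S)$ is the space $V$ of translations lying in $L^0$.

\subsection{A monotonicity inequality}
Put $Z=r\nabla r$, which is defined almost everywhere. Fix $a\geq10$, and let $R=a+5$ and $\chi_y=\min\{1,(R-\hd(y,\cdot))_+\}$. Lipschitz constants refer to $\hd$.

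\begin{proposition}\label{p:local}
Given $a$ and $C_0,K\geq1$, there are $\kappa\in(0,1)$ and $\delta_0,c,r_1>0$ with the following property. Let $r(y)\geq r_1$ and $0<\delta_y\leq\delta_0$, and put
\begin{equation}\label{e:measure}
\delta=\delta_y\,(r/r(y))^{-\kappa},\qquad d\fm=\delta^{5/2-m}\,\theta_\delta\,r^{-m}\,d\vol .
\end{equation}
Let $\omega$ be $C_0$-Lipschitz with $\chi_y/C_0\leq\omega\leq\chi_y$. Let $h\geq0$ be $2$-Lipschitz with $Zh=1_{\{h>0\}}$ almost everywhere. If $y$ is not an $a$-neck, or if $h(y)\geq1$, then
\[
\int e^{-Kh}Z\omega\,d\fm\geq c\int e^{-Kh}\omega\,d\fm .
\]
\end{proposition}
\begin{proof}
Suppose not. For each $\kappa$ there are counterexamples with $y_i\to\infty$, $\delta_{y_i}\to0$ and $c\to0$. Normalize $\fm$ so that $\fm(\hB(y_i,1))=1$, and put $f=e^{-K(h-h(y_i))}\omega$. Then
\[
\limsup_{i\to\infty}\int Zf\,d\fm+\tau\leq0,\qquad\text{where }\ \tau=\lim_{i\to\infty} K\int_{\{h>0\}}f\,d\fm .
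\]
If $h(y_i)\geq1$ infinitely often, then $\tau$ has a positive lower bound independent of $\kappa$.

Split $f$ into boundedly many non-negative, uniformly Lipschitz functions $f^\alpha$, each supported in a ball of radius $1/100$. Work in the chart centered at that ball, and let $n$ be the number of loops at its center. Fix a cut-off function $\chi_0$ equal to one on $\{|y|\leq1/20\}$ and supported in $\{|y|<1/10\}$. Write $\Phi_{i*}$ for summation over preimages. By \eqref{e:doubling} the functions
\[
\psi^\alpha=n\,\chi_0\cdot\big(f^\alpha/\Phi_{i*}\chi_0\big)\circ\Phi_i
\]
are uniformly Lipschitz. Moreover $\Phi_{i*}\psi^\alpha=nf^\alpha$, so $\int Zf^\alpha d\fm=n^{-1}\int Z\psi^\alpha\,d(\Phi_i^*\fm)$. By \eqref{e:volume} and Lemma \ref{l:haar}, the density of $n^{-1}\Phi_i^*\fm$ converges uniformly to
\[
F=c_\alpha\,u^{-m}\,t^{5/2-m}\int_Le^{-Q_y/t^2}d\xi,\qquad t=u^{-\kappa},
\]
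with $c_\alpha$ bounded above and below. The gradients of the rescaled $r\circ\Phi_i$ converge weakly to $\nabla u$, and their norms converge to $|\nabla u|=1$. So they converge in $L^2$. We may therefore pass to the limit, with $Z=\nabla(u^2/2)$.

We have $Zu=u$ and $\operatorname{div}Z=m-\tr D$. Each $\xi\in L$ preserves $u$. Differentiating $\langle\xi,Z\rangle=0$ gives $D\xi=\xi-BZ$. In particular $D\xi$ is absolutely continuous, and
\[
Z\big(Q_y(\xi)/t^2\big)=2\kappa\,Q_y(\xi)/t^2-2(tu)^{-2}\langle D\xi,\xi\rangle .
\]
Taking expectations gives $Z\log\int_Le^{-Q_y/t^2}d\xi=\langle D,S\rangle-\kappa\tr T$. Integrating by parts, we obtain
\begin{equation}\label{e:key}
\sum_\alpha\int\psi^\alpha F\Big(\langle D,I-S\rangle+\kappa\big(\tr T-m+\tfrac52\big)\,dy\Big)+\tau\leq0 .
\end{equation}

All bounds so far are independent of $\kappa$. Let $\kappa\to0$ and take a limit of the spaces, charts, functions and Haar measures. Then $S$ and $T$ converge uniformly and $D$ converges weakly. The limit data again come from a diagonal sequence $y_i\to\infty$. Since $\langle D,I-S\rangle\geq0$, \eqref{e:key} forces $\tau\to0$. So the $y_i$ may be taken not to be $a$-necks. It also forces $\langle D,I-S\rangle=0$ in the limit, wherever $\psi^\alpha>0$.

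At such points $D$ has range in $V$. Also $D\xi=\xi$ for $\xi\in V$, so $D$ is the orthogonal projection onto $V$. Since $|\nabla u|=1$, the function $u$ is locally the distance to an affine subspace parallel to $V$. This holds on the whole open $R$-ball about the base point, and the codimension $l$ is constant there.

If $l\geq3$, we contradict Lemma \ref{l:neck}. If $l\leq2$, then \eqref{e:T} gives $\tr T\geq m-2$ in every chart with $\psi^\alpha\not\equiv0$. The left side of \eqref{e:key} is then positive for small $\kappa$, which is again a contradiction.
\end{proof}

\subsection{Limits of dimension at least three}
Assume from now on that $b_1(M)<\infty$.

\begin{proposition}\label{p:neck}
Suppose the limit at $x_i\to\infty$ has dimension at least three, and fix $a$. For large $i$ there are $a$-necks $y_i$, with $\hd(x_i,y_i)$ bounded, such that $r(y_i)<e\,r(x_i)$ and $x_i,y_i$ lie in the same component of $\{r>r(y_i)/e\}$.
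\end{proposition}
\begin{proof}
Write $x=x_i$. Let $b(y)$ be the supremum of $\min r$ over all paths from $y$ to $x$, and put $h=\log(r/b)$. The function $\log b$ is $1$-Lipschitz, and it is locally constant where $b<r$. So $h$ is as in Proposition \ref{p:local}. Also $h(x)=0$ and $h\geq\log(r/r(x))$.

Take a maximal $1$-separated set $\{z_j\}$ and put $\omega_j=\chi_{z_j}/\sum_k\chi_{z_k}$. Far out these functions satisfy the hypotheses of Proposition \ref{p:local} for some $C_0=C_0(m,a)$. By local doubling, the annulus $\{r_1\leq r\leq s'\}$ is covered by $O(s'^{K_0})$ unit balls as $s'\to\infty$, where $K_0=K_0(m)$. Apply the proposition with $K=K_0+m+1$. Enlarge $r_1$ so that Lemma \ref{l:merge} applies above $e^{-a}r_1$. Set
\[
s=\max\big\{r_1,\ \sup\{r(y):\ y\text{ is an $a$-neck and }h(y)<1\}\big\}.
\]
It suffices to bound $r(x)/s$ independently of $i$. For then $s>r_1$ for large $i$, and a neck $y$ almost attaining the supremum has the required properties: by Lemma \ref{l:merge} a shortest path from $p$ to $x$ crosses its annulus.

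Assume $r(x)\geq e^{2R+3}s$, and let $U$ be the component of $\{r>s\}$ containing $x$. The set $U_0=U\cap\{r\leq e^{2R+1}s\}$ has $\hd$-diameter bounded independently of $i$. This is clear if $s=r_1$. Otherwise, by Lemma \ref{l:merge}, all shortest paths from $p$ to $U$ cross the annulus of the neck $y$ just mentioned.

Define $\fm$ by \eqref{e:measure} with $\delta=\delta_0(r/s)^{-\kappa}$. By \eqref{e:volume}, a unit ball has measure at most $C\delta^{5/2-m}$. Sum the inequality of Proposition \ref{p:local} over all $z_j\in U$ with $e^{R+1}s\leq r(z_j)\leq s'$. The sum of these $\omega_j$ is locally constant except on $U_0$ and within distance $R$ of the level $r=s'$. The contribution of the latter region tends to zero as $s'\to\infty$, by the choice of $K$. Therefore
\begin{equation}\label{e:upper}
\fm(\hB(x,1))\leq C\,\fm(U_0)\leq C',
\end{equation}
with $C'$ independent of $i$.

On the other hand, there is $\delta_1>0$ such that
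\[
\delta\,\partial_\delta\log\theta_\delta(x_i)\leq m-\tfrac{11}4\qquad\text{for all }\delta\leq\delta_1\text{ and all large }i.
\]
Otherwise Lemma \ref{l:haar} would give $\tr T\geq m-11/4$, whereas $\tr T\leq\dim\fn\leq m-3$. Integrating and using \eqref{e:doubling}, we get $\theta_\delta(x_i)\geq c\,\delta^{m-11/4}n(x_i)$. By \eqref{e:volume}, $\fm(\hB(x,1))\geq c\,\delta(x)^{-1/4}$. Together with \eqref{e:upper} this bounds $\delta(x)$ from below, and hence $r(x)/s$ from above.
\end{proof}

\begin{lemma}\label{l:tangent}
Let $X$ be a limit of dimension at least three, and let $\gamma$ be a limit of shortest paths from $p$ to $x_i$. There is $\cC'\in\mathscr C$ such that $X_s\preceq\cC'$ for all $s$, and $\cC'\setminus\{o\}$ is the limit of $X$ at points $\gamma(t_k)$ with $t_k\to0$. In particular each $X_s$ is compact.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:neck} with $a=k$ at the points converging to $\gamma(1/k)$. The necks converge to a point $y^k\in X$ with $u(y^k)\leq e/k$, and their model cones converge to some $\cC_k\in\mathscr C$. Let $\cC_k\to\cC'$.

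For large $k$, a given finite subset of $X$ is joined to $x$ within $\{u>e/k\}$. By Lemma \ref{l:merge}, the shortest paths from $p$ to the approximating points run through the neck annulus. By Lemma \ref{l:mono} the subset maps into $\cC_k$ as required by $\preceq$, up to an error $O(e^{-k})$. Hence $X_s\preceq\cC'$. The path $\gamma$ also runs through the neck annulus, so we may take $t_k=e^{-k/2}u(y^k)$.
\end{proof}

Fix a metric inducing the pointed Gromov-Hausdorff topology on pointed spaces equipped with a function. Let $\cC$ be a proper cone with connected link. For $y\in M$, let $\Delta_\cC(y)$ be the distance from $(M\setminus\{p\},\hd,y,r/r(y))$ to the compact family of spaces $(\cC\setminus\{o\},\hd,z,u)$ with $u(z)=1$. Define $\Delta_\cC$ on limits in the same way. It is continuous, and it vanishes at a point of $X$ exactly when $\overline X\cong\cC$.

Suppose that $\Delta_\cC(\gamma(s))\to0$ along a ray $\gamma$ from $p$. Then the components of the annuli $\{s<r<4s\}$ through $\gamma$ converge, after rescaling, to the annulus in $\cC$. By Lemma \ref{l:merge} and induction over dyadic scales, they fill a whole component of $\{r>s_0\}$ for large $s_0$. So $\gamma$ lies in an isolated conical end with asymptotic cone $\cC$.

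\begin{proof}[Proof of Theorem \ref{t:cone}]
We prove the statement for any limit of dimension at least three, taken at points $x_i$. Let $\gamma_i$ be a shortest path from $p$ to $x_i$. Let $\mathscr A$ be the set of cones in $\mathscr C$ of dimension at least three that arise, along a subsequence, as completed limits at points $\gamma_i(s_i)$ with $s_i\to\infty$. It is non-empty by Lemma \ref{l:tangent}. By Lemma \ref{l:order} it has a maximal element $\cC$. Fix the corresponding subsequence and numbers $s_i$.

Let $\epsilon>0$ be so small that two things hold. First, a limit containing a point with $\Delta_\cC\leq\epsilon$ has dimension at least three; this uses the lower semicontinuity of dimension for Alexandrov spaces. Second, a cone $\cC''\in\mathscr C$ containing such a point satisfies $\cC\preceq\cC''$. Let $s_i'\geq1$ be the least number such that $\Delta_\cC\leq\epsilon$ on $\gamma_i[s_i',s_i]$. We claim that $s_i'$ is bounded.

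If not, take the limit $X$ at $\gamma_i(s_i')$. Then $\Delta_\cC(x)=\epsilon$, so $\overline X\not\cong\cC$ and $s_i/s_i'\to\infty$. The $\gamma_i$ converge to a ray $\gamma$ with $\Delta_\cC\leq\epsilon$ on $\gamma[1,\infty)$. Lemma \ref{l:tangent} gives $\cC'\in\mathscr A$ with $X_s\preceq\cC'$ for all $s$.

Next take a limit of $X$ at points $\gamma(t)$ with $t\to\infty$, and apply Lemma \ref{l:tangent} to it. The resulting cone $\cC''$ is itself a limit of $X$ at points $\gamma(t)$ with $t\to\infty$. So it contains a point with $\Delta_\cC\leq\epsilon$, and $\cC''\preceq X_s$ by Lemma \ref{l:mono}. Thus
\[
\cC\preceq\cC''\preceq X_s\preceq\cC'\qquad\text{for all }s.
\]
By maximality all these are isometric. Hence $\overline X\cong\cC$, a contradiction.

The claim holds for every small $\epsilon$. So the $\gamma_i$ subconverge in $M$ to a ray along which $\Delta_\cC\to0$. This ray lies in a conical end with asymptotic cone $\cC$, and that end contains $x_i$ for large $i$.
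\end{proof}

\subsection{The half plane}
Now let $M$ be as in Theorem \ref{t:main}. Then $b_1(M)<\infty$, and $M$ is orientable outside a compact set. Fix a ray $\gamma$ from $p$.

We use the structure theory of Cheeger--Fukaya--Gromov \cite{CFG} in the following form. Let $X$ be a limit with $\fn\neq0$, and consider regions of $M$ converging to a connected relatively compact open subset of $X$. After a $C^1$-small change of the rescaled metric, they carry locally constant sheaves $\fn_i$ of nilpotent algebras of Killing fields. These have dimension $\dim\fn$ and converge to $\fn$ in charts. The orbits are compact infranilmanifolds of positive dimension, and they shrink to the points of $X$. On a simply-connected region, $\fn_i$ comes from an effective torus action \cite{Rong}.

\begin{lemma}\label{l:half}
Let $X$ be a limit at points $\gamma(s_i)$, with $\dim X\leq2$. Suppose that for each $t\leq1$ and all large $i$, the component of $\{ts_i/2<r<2ts_i\}$ through $\gamma$ is simply-connected. Suppose also that it has bounded $\hd$-diameter and consists of uniformly regular points of $r$. Then $m=4$, and $\overline X$ is either $\HH$ or a half cylinder $\HH/\Z$, with $o$ on the boundary.

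In the second case, let $N$ be the cross-section of $M$ over a circle parallel to the boundary. The maximal normal nilpotent subgroup $\Gamma_0\subset\pi_1(N)$ is a Heisenberg lattice of index at most two. Its center has a generator $\zeta$, and its commutator subgroup is generated by $\zeta$ or $\zeta^2$. The Killing field defining $\zeta$ tends to zero, and after normalization it converges to the rotation about the axis lying over $\partial\HH$.
\end{lemma}
\begin{proof}
One of the given annuli carries a $T^k$ action without fixed points, where $k=m-\dim X$. Smooth $r$ and average it over the action. A level set is then a closed simply-connected invariant hypersurface of cohomogeneity at most one. Its orbit space must be an interval, with a circle isotropy group at each end. Its fundamental group is the quotient of the lattice $\Lambda_i\cong\Z^k$ of the torus by the generators $\mu_+,\mu_-$ of these circles. There are no fixed points, so $k=2$, $m=4$, and $\mu_\pm$ is a basis of $\Lambda_i$.

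View $\mu_\pm$ as Killing fields of period $2\pi$. Each converges to the unit speed rotation about a 2-plane. The orbits shrink, so $\Lambda_i$ becomes dense in $\fn$. The two limits are therefore linearly dependent, and after changing a sign they are the same field $\mu$. Put $\zeta=\mu_+-\mu_-$, so that $\zeta\to0$. Since $\Lambda_i=\Z\mu_++\Z\zeta$ becomes dense,
\begin{equation}\label{e:parallel}
\zeta/|\zeta|\longrightarrow\pm\mu/|\mu| .
\end{equation}

The algebra $\fn$ is spanned by $\mu$ and a translation or rotation of the axis of $\mu$. So $X$ is a flat orbifold modelled on $\R^4/\exp\fn$, which is $\HH$ or a quadrant. By Lemma \ref{l:merge}, the set $\{u<1\}$ is exhausted by the limits of the given annuli. It is thus a strip whose two sides develop into the edge $\{\mu=0\}$, and whose interior develops into the interior of the model. The developing map extends to $o$, and $u$ is the distance from the image of $o$. So the level sets of $u$ develop onto semicircles, and $\overline X$ is a flat half disc near $o$. Hence $\overline X$ is a complete orbifold, and is the quotient of the model by a discrete group $\Gamma$.

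The corner of a quadrant would be a point of $X$ at which $\fn$ has a non-degenerate common zero. This zero would persist for the abelian algebras $\fn_i$, which is impossible. So $\overline X=\HH/\Gamma$, where $\Gamma$ acts on the line $\partial\HH$ and the stabilizer of $o$ is trivial.

Each element of $\Gamma$ gives monodromies $A_i\in GL(\Lambda_i)$. They converge to a diagonal map with entries $\pm1$, in the basis of $\fn$ formed by $\mu$ and the translation. By orientability, $\det A_i=-1$ exactly for the reflections in $\Gamma$.

Suppose $\Gamma$ contains a reflection, and take the mirror nearest to $o$, say on the side of $\mu_+$. Its monodromy preserves the isotropy circle, so $A_i\mu_+=\pm\mu_+$. Then $A_i\zeta=\pm\zeta+k_i\mu_+$ with $k_i\in\Z$. Since $\zeta\to0$, we have $k_i=0$ for large $i$. By \eqref{e:parallel} the two signs agree. So $A_i=\pm I$, contradicting $\det A_i=-1$.

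Thus $\Gamma$ is trivial or is generated by a translation. In the second case, following the boundary circle gives $A_i\mu_-=\pm\mu_+$, where $A_i\to\pm I$ with the same sign. The integral matrix $\pm A_i$ has determinant one and trace tending to two. So it is unipotent, and the image of $\pm A_i-I$ is $\Z\zeta$. The manifold $N$ is the torus bundle with monodromy $A_i$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (a) implies (b). It implies (c) because $r$ has no critical points far out. By Theorems \ref{t:cone} and \ref{t:known}, (a) holds if some limit has dimension at least three, and it also holds if $M$ is conical. In particular (b) implies (a). It remains to derive a contradiction from (c), assuming that $M$ is not conical and that all limits have dimension at most two.

By Lemma \ref{l:half}, $m=4$ and the cone in (c) is $\HH$. Since $M$ is not conical, $\Delta_\HH(\gamma(s))$ does not tend to zero. Fix a small $\epsilon>0$ below its upper limit, and let $s_i>\lambda_i$ be the first number with $\Delta_\HH(\gamma(s_i))=\epsilon$. Then $s_i/\lambda_i\to\infty$. The intervening annuli are close to annuli in $\HH$. By Toponogov's theorem they consist of uniformly regular points of $r$, so they are all simply-connected. Lemma \ref{l:half} now shows that the limit at $\gamma(s_i)$ is a half cylinder. In it $\gamma$ becomes the ray perpendicular to the boundary. We will show that the geometry can never return to $\HH$.

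Let $U$ be the component of $\{r>s_i\}$ containing the tail of $\gamma$. For large $t$, and then large $i$, the annulus of $U$ at scale $ts_i$ is homotopy equivalent to $N$. Represent $\zeta$ by a short geodesic loop at $\gamma(ts_i)$, and slide it along $\gamma$. Let $(A,v)$ be its unrescaled motion at $\gamma(s)$. Define
\[
\ell(s)=\frac{|v|}{s},\qquad q(s)=\frac{|v-s(A-I)\gamma'|}{|v|},\qquad w(s)=\frac{\operatorname{diam}(U\cap\{r=s\})}{s}.
\]
Let $\sigma(s)$ be the least number such that two non-commuting elements of $\Gamma_0$ are represented by loops at $\gamma(s)$ of length at most $s\sigma(s)$. Call $s\geq ts_i$ \emph{$\eta$-good} if $r$ has no critical points on $U\cap\{ts_i/2\leq r\leq2s\}$, the sliding is defined up to $\gamma(s)$, and
\[
\ell(s),\ q(s),\ \sigma(s)\leq\eta,\qquad w(s)\leq\sqrt\eta .
\]
Given $\eta$, the number $ts_i$ is $\eta$-good if $t$ and then $i$ are large. Indeed, as $i\to\infty$ we have $\ell,q\to0$ by Lemma \ref{l:half}, while $\sigma$ and $w$ are $O(1/t)$.

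We claim that there are $\eta<1/100$ and $s_*$ such that, if $s\geq s_*$ is $\eta$-good, then so is $2s$. Otherwise take counterexamples with $\eta\to0$, and with $s\to\infty$ so fast that $r^2|Rm|=o(\eta)$ at these scales. By (L2), the loop can be slid to $\gamma(2s)$, and
\[
q(2s)\leq\frac{q(s)+o(\eta)}{2-q(s)-o(\eta)}\leq\eta .
\]

Since $w(s)\to0$, the limit at $\gamma(s)$ is a ray. So $r$ has no critical points up to $4s$, and $\dim\fn=3$. The orbits of the approximating sheaves are homotopy equivalent to $N$. Hence these sheaves are Heisenberg algebras, with lattice $\Gamma_0$ and with center spanned by the field of $\zeta$.

Since $q(s)\to0$, the normalized field of $\zeta$ converges to a non-zero $\xi\in\fn$ that has a zero in $\R^4$. As $\fn$ is abelian of dimension three, $\xi$ is a rotation about a 2-plane, and $\fn$ is the sum of $\R\xi$ and the translations of that plane. In particular, the inner product induced on $\fn/\R\xi$ is the same at all points of the ray.

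Let $s\lambda$ be the second successive minimum of the lattice $\Gamma_0/\langle\zeta\rangle$, in the quotient metric at $\gamma(s)$. Then $\lambda\leq(1+o(1))\sigma(s)$. At $\gamma(2s)$ the second minimum is $(1+o(1))s\lambda$. The Lie brackets are bounded after rescaling, and $\zeta$ or $\zeta^2$ is the commutator of lifts of a reduced basis. Therefore
\[
\ell(2s)\leq C\lambda^2,\qquad\sigma(2s)\leq(\tfrac12+o(1))\lambda+C\lambda^2 .
\]
The rescaled orbits have diameter at most $C\lambda$, and each of them meets $\gamma$. So $w(2s)\leq C\lambda$. Thus $2s$ is $\eta$-good, which proves the claim.

It follows that $w(2^kts_i)<1/10$ for all $k$. For large $j$, choose $k$ with $\lambda_j\leq2^kts_i<2\lambda_j$. The corresponding level set is close, after rescaling, to a semicircle in $\HH$, so $w(2^kts_i)$ is close to $2$. This contradiction finishes the proof.
\end{proof}

\section{Further discussion}

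We now construct the metrics of Theorem \ref{t:example}. Two ingredients are classical: the slow variation of a cone angle \cite{Abresch}, and Gromov's flat quotients by screw motions (see \cite{Minerbe} and \cite[\S3.1]{LS}). Related constructions, with other curvature conditions, appear in \cite{LottShen,FG}. Flat metrics on tori are understood to be translation invariant.

\subsection{A flat Dehn filling}\label{s:model}
Let $(F,h)$ be a flat torus and let $\mu$ be a primitive vector of its lattice. Put $\ell=|\mu|/2\pi$, and let $\varphi$ be the unit covector dual to $\mu$. On $(0,\infty)\times F$ consider
\[
g_\mu=d\rho^2+h+(\rho^2/\ell^2-1)\,\varphi^2 .
\]
Its completion is the quotient of the Euclidean space $\R^2\times\mu^\perp$ by a freely acting group of screw motions. So it is a smooth flat metric on the Dehn filling along $\mu$.

On the region $|\rho-\ell|\leq C$, the metric $g_\mu$ differs from $d\rho^2+h$ by $O(1/\ell)$ in $C^2$. Consequently a product boundary $(F,h)$ can be filled along $\mu$ by a metric that has curvature $O(1/\ell)$ on a fixed collar and is flat elsewhere.

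\subsection{Building blocks}
Let $W^m$ be a compact manifold whose boundary components are tori with linear structures. Call one of them, $T_0$, incoming, and the others outgoing. We say that $W$ is \emph{admissible} if the following holds. For all $\epsilon,R>0$ and every flat metric on $T_0$, there is a metric on $W$ extending it, which is a product with flat cross-section near each boundary torus, and which satisfies
\[
|Rm|\leq\epsilon\,\big(R+d(T_0,\cdot)\big)^{-2}.
\]
Glue the incoming torus of one admissible block to an outgoing torus of another by a linear map. The result is admissible, since $R$ may be chosen as large as we like for the attached block.

Let $P$ be a pair of pants, with boundary classes $b=c_1+c_2$ and with $b$ incoming.

\begin{lemma}\label{l:blocks}
The manifolds $P\times T^{m-2}$ and $D^2\times T^{m-2}$ are admissible. Hence so is any Dehn filling of an outgoing torus of an admissible block.
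\end{lemma}
\begin{proof}
Start with a product $dt^2+h$, where $t\geq R$. Choose a path $h_\sigma$ of flat metrics from $h$ to $d\theta^2+h_0$, where $\theta\in\R/2\pi\Z$ parametrizes $b$ and $h_0$ is the standard metric on $T^{m-2}$. Traverse it with $\sigma=\epsilon'\log(t/R)$. The curvature is $O(\epsilon't^{-2})$.

Continue with $dt^2+f(t)^2d\theta^2+h_0$, whose curvature is governed by $f''/f$. On a fixed interval, bend $f=1$ to $f=c(t+t_*)$. For small $c>0$ we have $t_*>0$, and the curvature is $O(c)$. Then raise $c$ to $1$ as a function of $\epsilon'\log(t+t_*)$. The curvature is again $O(\epsilon't^{-2})$.

We have now reached the product of $(T^{m-2},h_0)$ with an annulus in the Euclidean plane. Continue the annulus as the complement of a disc in a very wide flat cylinder, and cut off both ends of the cylinder. This gives $P\times T^{m-2}$, with the required bound if $\epsilon'$ and $c$ are small.

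Let $y$ be a circle factor of $T^{m-2}$. Fill the outgoing tori along $c_1+qy$ and $c_2-qy$. By Section \ref{s:model}, the curvature bound persists when $q$ is large. Choose a map $\psi:P\to S^1$ that is trivial on $b$ and linear of degrees $q,-q$ on $c_1,c_2$. Translation by $\psi$ in the factor $y$ takes $c_1,c_2$ to the two filling curves, and is the identity on $T_0$. So the filled manifold is $D^2\times T^{m-2}$ with meridian $b$.
\end{proof}

If we fill only $c_1+qy$, the same map identifies the result with $T_0\times[0,1]$. We call this a \emph{twist}. In it $b$ is homologous to $c_2-qy$, and the outgoing metric, in the basis containing $c_2$ and $y$, does not depend on $q$. So a twist makes a prescribed class as long as we like without changing the outgoing geometry.

\subsection{Non-conical metrics on $\R^m$}
Let the circle act on $S^3$ by rotation about a great circle. Let $Y$ be the complement of invariant tubular neighborhoods of two free orbits. Then $Y$ is obtained from $P\times S^1$ by filling one boundary torus along the fiber. The two orbits form an unlink. So $Y$ is also the complement of the interior of the image of an embedding
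\[
j:D^2\times S^1\longrightarrow\operatorname{int}D^2\times J\subset D^2\times S^1,
\]
where $J\subset S^1$ is an open arc.

Put $U=D^2\times T^{m-2}$. Let $j_n:U\to U$ act by $j$ on $D^2$ and the $n$-th circle, with $n$ taken modulo $m-2$, and by the identity on the other circles. Let $M$ be the direct limit of these embeddings. Any $m-2$ consecutive embeddings map $U$ into $\operatorname{int}D^2\times J^{m-2}$. So $M$ is an increasing union of smooth closed balls, each contained in the interior of the next. By the disc theorem \cite{Palais}, $M$ is diffeomorphic to $\R^m$.

\begin{proof}[Proof of Theorem \ref{t:example}]
We have $M=U\cup W_1\cup W_2\cup\cdots$, where $W_n\cong Y\times T^{m-3}$. The gluing maps may be taken to be linear. Each $W_n$ is admissible by Lemma \ref{l:blocks}.

Start with any metric on $U$ that is a flat product near the boundary. Extend it over $W_n$ with $\epsilon=1/n$, and with $R$ larger than the diameter of the part already built. Begin each block with a product collar of length at least $R$. The resulting metric is complete and $\AF$. This collar, and the first planar region in the block, can be made as long as we please compared with everything built before them. So the ray and $\R^2$ are blow-downs.

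Now let $m\geq4$. We give $W_n$ a different metric with the same curvature bound. Write its incoming torus as $S^1_b\times F$. Let $x,y$ be two circle factors of $F=T^{m-2}$, where $x$ is the fiber of $Y$. Thus $W_n$ is $P\times F$ with one outgoing torus filled along $x$.

First perform a twist with base circle $x$. Afterwards the lattice of $F$ has a basis $\widetilde x,y,\dots$ with $x=\widetilde x-qy$. Follow the proof of Lemma \ref{l:blocks}, with base circle $b$, until we reach the product of a planar annulus with $(F,h_0)$. Here $h_0$ makes the new basis orthonormal. Apart from the filling in the twist, nothing so far depends on $q$.

Take $\mu=x$, so that $2\pi\ell=\sqrt{1+q^2}$, and consider the flat metric $g_\mu+dz^2$ with $z\in\R/\Lambda\Z$. Remove the product of $F$ with a disc about $(\rho,z)=(\ell,0)$, and glue in the part already built, interpolating the metrics over the planar annulus. For large $q$ the curvature introduced is as small as we like. After truncation at a large value of $\rho$, the result is the required filling of $P\times F$.

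It remains to restore a product boundary. The covector $\varphi$ is a multiple of an integral one. So for large $\rho$ the metric has the form
\[
d\rho^2+c^2\rho^2d\theta^2+|dw+w_0\,d\theta|^2,\qquad c=(1+q^2)^{-1},
\]
where $\theta\in\R/2\pi\Z$, the variable $w$ lies in a flat $(m-2)$-torus, and $w_0$ is constant. Cut off $w_0$ on $[\rho_1,2\rho_1]$. By rescaling, the curvature is $O(\rho_1^{-3})$, which is small enough when $\rho_1$ is large. Then raise $c$ to $1$ and finish as in a twist. Topologically this only adds a collar.

At height $\rho$ the torus $F$ has diameter at most $C(q)+\pi c\rho$. Choose $q\geq n$. Choose $\lambda_n$ larger than $n$ times the sum of $\ell$, $C(q)$ and the diameter of the part built before the last gluing. Finally choose $\Lambda\geq n\lambda_n$. Then $(M,\lambda_n^{-2}g,p)$ converges to $\HH$.
\end{proof}

At the scales $\lambda_n$ the cross-section is $S^2\times T^{m-3}$. For $m=4$ it is $S^2\times S^1$, in agreement with Theorem \ref{t:main}, and its circle factor becomes contractible only at a much larger scale. Two points remain open.

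\begin{question}
Does Theorem \ref{t:cone} hold when $b_1(M)=\infty$? Finiteness enters only through Lemma \ref{l:merge}.
\end{question}

\begin{question}
Can the assumption that the blow-down is a metric cone be dropped from Theorem \ref{t:main}(c)?
\end{question}

\end{document}
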